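\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\pp}{\bar\partial}
\newcommand{\bX}{\overline X}
\newcommand{\bE}{\overline E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hermitian-Yang-Mills metrics on the complement of a divisor]{Hermitian-Yang-Mills metrics on the complement of a divisor by reduction to the compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Zhang proved that, for certain complete K\"ahler metrics on the complement of a divisor, the existence of a projectively Hermitian-Yang-Mills metric is equivalent to stability with respect to a pair of $(1,1)$-classes. We give a short proof of this theorem. We truncate the complete metric to K\"ahler metrics on the compactification, and we bound the resulting Hermitian-Yang-Mills metrics uniformly by using the linearity of the Donaldson functional in $\omega^{n-1}$. No blow-up analysis is needed, and the solution is obtained as a limit of solutions on the compact manifold.
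\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, slope stability decides whether an irreducible holomorphic bundle carries a Hermitian-Yang-Mills metric. This is the theorem of Donaldson and Uhlenbeck-Yau \cite{D85,D87,UY}. On a non-compact manifold the answer depends on the geometry at infinity. Zhang \cite{Z} found an algebraic answer for a class of complete metrics that includes those of Tian and Yau \cite{TY}. In this paper we deduce Zhang's theorem from the compact case.

Throughout, $\bX$ is a compact connected K\"ahler manifold of dimension $n\ge2$, $D$ is a smooth divisor with ample normal bundle $N_D$, and $X=\bX\setminus D$. We fix a holomorphic bundle $\bE$ of rank $R$ on $\bX$ and put $E=\bE|_X$. As in \cite{Z}, we assume that $\bE$ is irreducible, meaning that it is not a direct sum of two nonzero holomorphic subbundles. The K\"ahler form $\omega=\omega_0+dd^c\varphi$ on $X$ satisfies Assumption \ref{ass} of Section \ref{sec:asymp}, which also fixes a number $N_0\ge8$. We write $r$ for the distance to a base point. A metric $H$ is \emph{projectively Hermitian-Yang-Mills} (PHYM) if the trace-free part of $\Lambda_\omega F_H$ vanishes.

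The statement involves a reference metric and a notion of stability, both taken from \cite{Z}. The following lemma is reproved in Section \ref{sec:initial}.

\begin{lemma}\label{lem:H0}
If $\bE|_D$ is $c_1(N_D)$-polystable, then $E$ has a hermitian metric $H_0$ such that
\begin{itemize}
\item[(1)] $H_0$ is conformal over $X$ to a smooth metric on $\bE$;
\item[(2)] $|\Lambda_\omega F_{H_0}|=O(r^{-N_0})$.
\end{itemize}
\end{lemma}

For such an $H_0$, let $\mathcal P_{H_0}$ be the set of metrics $H_0e^s$, where $s$ is smooth, trace-free and $H_0$-self-adjoint, and $\|s\|_{L^\infty}+\|\pp s\|_{L^2}<\infty$. For a $(1,1)$-class $\alpha$ and a torsion-free sheaf $S$ on $\bX$, put $\mu_\alpha(S)=c_1(\det S)\cdot\alpha^{n-1}/\rank S$.

\begin{definition}
The bundle $\bE$ is $(\alpha,\alpha')$-stable if
\[
(\mu_\alpha(S),\mu_{\alpha'}(S))<(\mu_\alpha(\bE),\mu_{\alpha'}(\bE))
\]
in the lexicographic order, for all reflexive subsheaves $S\subset\bE$ with $0<\rank S<R$.
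\end{definition}

\begin{theorem}[{Zhang \cite[Theorem 1.3]{Z}}]\label{thm:main}
Suppose that $\omega$ satisfies Assumption \ref{ass} and that $\bE|_D$ is $c_1(N_D)$-polystable. Let $H_0$ be any metric with the properties in Lemma \ref{lem:H0}. If $\bE$ is $(c_1(D),[\omega_0])$-stable, then $\mathcal P_{H_0}$ contains exactly one $\omega$-PHYM metric. Otherwise it contains none.
\end{theorem}

Here is an outline of the proof. We construct K\"ahler forms $\omega_T$ on $\bX$ that agree with $\omega$ on larger and larger compact sets. The forms $\Omega_T=\omega_T^{n-1}$ are almost increasing in $T$, and
\[
[\Omega_T]=[\omega_0]^{n-1}+m_T\,c_1(D)^{n-1},\qquad m_T\to\infty .
\]
So stability for the pair is ordinary $\omega_T$-stability for all large $T$. The ``only if'' direction then follows from the Chern-Weil formula on $\bX$, Fatou's lemma and one integration by parts.

For the ``if'' direction, the compact theorem gives $\omega_T$-PHYM metrics $H_T$, but no estimate that is uniform in $T$. Our main observation is that such an estimate follows from the linearity of the Donaldson functional $M_\Omega$ in the form $\Omega$. For a fixed large $T_0$ we write
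\begin{equation}\label{eq:split}
2M_{\Omega_T}=M_{\Omega_{T_0}}+M_{2\Omega_T-\Omega_{T_0}} .
\end{equation}
The first term on the right grows at least linearly, at a rate that does not involve $T$. The second is bounded below, because $2\Omega_T-\Omega_{T_0}$ is again a closed positive form for which $\bE$ is stable. Together with an explicit barrier near $D$, this bounds the metrics $H_T$.

Let us compare this with earlier work. The proof in \cite{Z} follows Simpson \cite{S} and Mochizuki \cite{M}. It solves Dirichlet problems \cite{D92} on an exhaustion of $X$, and runs a Moser iteration based on the weighted Sobolev inequality of \cite{TY}. If the solutions are unbounded, Simpson's analysis of a rescaled limit produces weakly holomorphic projections. These are extended across $D$ and turned into sheaves by the regularity theorem of \cite{UY}. The sheaves are then restricted to $D$, and their degrees are computed by boundary integrals. None of these steps occurs below. Beyond textbook material we use two results. One is the interior estimate of Bando and Siu \cite{BS}, which \cite{Z} also uses. The other is the compact existence theorem, which \cite{Z} applies on $D$. We apply it on $\bX$ as well, in the form due to Li and Yau \cite{LY}, and we use only its statement.

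Several ingredients have precedents. The growth of the Donaldson functional away from a minimizer goes back to Donaldson \cite{D87}. S\'a Earp \cite{SE} and Jacob and Walpuski \cite{JW} combine it with barriers on the cross-sections of a cylindrical end, for bundles that are stable at infinity. Greb and Toma \cite{GrT} and Delloque \cite{De} pass to $(n-1,n-1)$-classes to make the stability inequalities linear, and \eqref{eq:split} applies the same idea to the functional. Approximation by compact solutions appears in \cite{BS}, and was proposed in the present setting in \cite[Conjecture 2]{Z}. The recent correspondence for nef and big classes \cite{J} concerns currents of finite volume, so it does not cover the metrics considered here.

Section \ref{sec:asymp} constructs the forms $\omega_T$, and Section \ref{sec:bundles} collects what we need about bundles. Section \ref{sec:initial} treats the reference metric and the barrier. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:disc} contains some remarks.

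\subsection*{Notations and conventions}
\begin{itemize}
\item $dd^c=\ii\partial\pp$ and $\Delta=\Lambda dd^c$. This sign of $\Delta$ is opposite to that in \cite{Z}.
\item $\beta_H$ is the trace-free part of $\ii F_H$. Thus $H$ is $\omega$-PHYM exactly when $\beta_H\wedge\omega^{n-1}=0$, a conformally invariant condition.
\item $\chi:\mathbb R\to[0,1]$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
\item Constants $c,C>0$, and those implicit in $O(\cdot)$, do not depend on the truncation parameter $T$ unless they carry it as a subscript.
\end{itemize}

\section{On the asymptotics and truncations of $\omega$}\label{sec:asymp}

Fix a metric $h_D$ on $N_D$ whose curvature form $\omega_D$ is K\"ahler, and let $t_N(\xi)=-\log|\xi|^2_{h_D}$. An \emph{exponential-type map} is a diffeomorphism $\Phi$ from a neighborhood of $D$ in $N_D$ to one in $\bX$ that fixes $D$ pointwise, and whose differential along $D$ is complex linear and induces the identity of $N_D$.

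\begin{assumption}\label{ass}
The K\"ahler form $\omega$ on $X$ has the following properties.
\begin{itemize}
\item[(1)] $\omega=\omega_0+dd^c\varphi$, with $\varphi\in C^\infty(X)$ and with $\omega_0$ a smooth real $(1,1)$-form on $\bX$ whose pull-back to $D$ is zero.
\item[(2)] There are an exponential-type map $\Phi$, a number $N_0\ge8$, and a function $G(x)=Ax^a$ with $A>0$ and $1<a\le\frac n{n-1}$, such that
\[
|\Phi^*\omega-\eta_N|=O(r_N^{-N_0}),\qquad \eta_N=dd^cG(t_N).
\]
Here the norm and the distance function $r_N$ are those of $\eta_N$.
\end{itemize}
\end{assumption}

This is Assumption 1 of \cite{Z} without its bound on the sectional curvature, which we do not need. Since $\eta_N=G'\omega_D+G''\ii\partial t_N\wedge\pp t_N$, the function $r_N$ is comparable to $t_N^{a/2}$.

\subsection{Cylindrical coordinates}
Extend $h_D$ to a metric on $\mathcal O(D)$, let $\sigma$ be the defining section, and put
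\[
t=-\log|\sigma|^2+B|\sigma|^2,\qquad \Theta=dd^ct,\qquad \nu=\ii\partial t\wedge\pp t,\qquad dV=\nu\wedge\Theta^{n-1}.
\]
The form $\Theta$ extends smoothly to $\bX$, represents $2\pi c_1(D)$, and restricts to $\omega_D$ on $D$. We take the constant $B$ so large that $t\ge1$ on $X$ and $\Theta>0$ near $D$.

Cover $D$ by finitely many small holomorphic charts $(z,w)$ in which $D=\{w=0\}$, and set $\zeta=\log w$. We say that a form is $O(b)$ if, near $D$, its coefficients in the coordinates $(z,\zeta)$ are bounded by $Cb$. In these coordinates $\Theta+\nu$ and $dV$ are comparable to the Euclidean metric and volume form. In particular the $dV$-volume of $\{x\le t\le x+1\}$ is bounded. Since $dw=w\,d\zeta$, every smooth form $\alpha$ on $\bX$ is $O(1)$, and
\begin{equation}\label{eq:vanish}
\alpha=O(e^{-t/2})\quad\text{if the pull-back of $\alpha$ to $D$ is zero.}
\end{equation}
This applies to $\omega_0$ and to $\Theta^n$. Near $D$ the form $\eta=dd^cG(t)=G'\Theta+G''\nu$ satisfies
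\begin{equation}\label{eq:eta}
c\,t^{a-2}(\Theta+\nu)\le\eta\le Ct^{a-1}(\Theta+\nu).
\end{equation}

\begin{lemma}\label{lem:model}
We have $|\omega-\eta|_\eta=O(t^{-aN_0/2})$. In particular $\omega-\eta=O(t^{-4})$, and $r$ is comparable to $t^{a/2}$ near $D$.
\end{lemma}

\begin{proof}
Use $(z,dw)$ as a chart on $N_D$, and call it $(z,w)$ too. Then $t-t_N$ and $z\circ\Phi-z$ are smooth and vanish at $w=0$. The conditions on $d\Phi$ give $w\circ\Phi=w+b_1w^2+b_2w\bar w+b_3\bar w^2$ with smooth $b_j$, so
\[
\zeta\circ\Phi=\zeta+\log(1+b_1w+b_2\bar w+b_3\bar w^2/w).
\]
Hence, in the coordinates $(z,\zeta)$, both $\Phi-\id$ and $t-t_N$ are $O(|w|)$ together with their derivatives. The coefficients of $\eta_N$ and their derivatives grow only polynomially in $t$. So $\Phi^*\eta-\eta_N=O(e^{-t/3})$, and the same holds for the associated Riemannian metrics. The lemma now follows from Assumption \ref{ass} and \eqref{eq:eta}, because $a-1-aN_0/2\le-4$.
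\end{proof}

\subsection{A decaying potential}
Nothing is assumed about the growth of $\varphi$, so we replace it before truncating.

\begin{lemma}\label{lem:potential}
There is $v\in C^\infty(X)$ such that $\omega=\omega_0+dd^c(G(t)+v)$ and
\[
v=O(t^{-2}),\qquad dv=O(t^{-2}),\qquad dd^cv=O(t^{-4}).
\]
\end{lemma}

\begin{proof}
The form $\gamma=\omega-\omega_0-\eta$ is exact on $X$ and is $O(t^{-4})$, so it has integrable coefficients on $\bX$. It is closed as a current on $\bX$, since $\int d\chi(t/T)\wedge\gamma\wedge\alpha=O(T^{-4})$ for every smooth form $\alpha$. The divisor $D$ is connected, because two components would give orthogonal classes of positive square, against the Hodge index theorem. So the kernel of $H^2(\bX,\mathbb R)\to H^2(X,\mathbb R)$ is spanned by $[\Theta]$. By the $\partial\pp$-lemma,
\[
\gamma=\kappa\Theta+dd^cv
\]
for some $\kappa\in\mathbb R$ and some real distribution $v$, which is smooth on $X$.

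In a chart, put $\tau=-\log|w|^2=t+O(1)$. The function $\tau^{-2}$ is plurisubharmonic, and $dd^c\tau^{-2}=6\tau^{-4}\ii d\zeta\wedge d\bar\zeta$ off $D$. So both $\pm v+C(|z|^2+|w|^2+\tau^{-2})$ are plurisubharmonic across $D$. They are locally bounded above, and hence $v$ is bounded.

Fix $z$, and note that $v_{\zeta\bar\zeta}=O(\tau^{-4})$. The mean $\bar v(\tau)$ of $v$ over the circle $|w|=e^{-\tau/2}$ is bounded and has $\bar v''=O(\tau^{-4})$. Thus $\bar v=v_0(z)+O(\tau^{-2})$, uniformly in $z$. The functions $\pm v+C\tau^{-2}$ are bounded and subharmonic in $w$. The Poisson kernel of the disc of radius $|w|^{1/2}$, evaluated at $w$, is $1+O(|w|^{1/2})$. Therefore $\pm v(z,w)\le\pm\bar v(\tau/2)+O(\tau^{-2})$, that is,
\[
v=v_0(z)+O(\tau^{-2}).
\]

So $v$ extends continuously to $\bX$, with $v|_D=v_0$. Restricting $dd^cv=\gamma-\kappa\Theta$ to the slices $\{w=\text{const}\}$ and letting $w\to0$ gives $dd^cv_0=-\kappa\,\omega_D$ on $D$. Integration against $\omega_D^{n-2}$ shows that $\kappa=0$. Then $v_0$ is constant, and we may take it to be $0$. The bound on $dv$ is the interior gradient estimate for the Euclidean Laplacian in the coordinates $(z,\zeta)$.
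\end{proof}

\subsection{The truncated metrics}
For large $T$, define $G_T$ by $G_T=G$ on $(0,2T]$ and $G_T''(x)=\chi(x/2T)G''(x)$. Put
\[
\eta_T=G_T'(t)\Theta+G_T''(t)\nu,\qquad \omega_T=\omega_0+\eta_T+dd^c\big(\chi(t/T)v\big),\qquad\Omega_T=\omega_T^{n-1}.
\]
We allow $T=\infty$, with $G_\infty=G$ and $\omega_\infty=\omega$. Both $G_T'$ and $G_T''$ are nondecreasing in $T$. Since $G_T'(x)\ge\chi(x/2T)G'(x)$ and $(n-1)(a-1)\le1$, we have
\begin{equation}\label{eq:G}
(n-1)\,t\,G_T''\le G_T',\qquad (G_T')^{n-1}\le Ct .
\end{equation}

\begin{proposition}\label{prop:trunc}
For large finite $T$, the form $\omega_T$ extends to a K\"ahler form on $\bX$ that equals $\omega$ on $\{t\le T\}$. Moreover:
\begin{itemize}
\item[(1)] $[\Omega_T]=[\omega_0]^{n-1}+m_T\,c_1(D)^{n-1}$, where $m_T$ increases to $\infty$;
\item[(2)] $\Omega_{T'}\ge(1-\epsilon_T)\Omega_T$ for $T\le T'\le\infty$, where $0<\epsilon_T\to0$;
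\item[(3)] $\Omega_T=\eta_T^{n-1}+O\big(t^{-3}(G_T')^{n-2}\big)$, uniformly in $T\le\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\{t\ge4T\}$ the function $G_T'$ is a constant $\lambda_T$, and $\omega_T=\omega_0+\lambda_T\Theta$. So $\omega_T$ is smooth on $\bX$. It differs from $\omega_0+\lambda_T\Theta$ by $dd^c$ of a function that is constant near $D$. As $\omega_0|_D=0$, we have $[\omega_0]\cup c_1(D)=0$, and (1) holds with $m_T=(2\pi\lambda_T)^{n-1}$.

Lemma \ref{lem:potential} and \eqref{eq:vanish} give $\omega_T-\eta_T=O(t^{-3})$, and \eqref{eq:G} gives $\eta_T=O(G_T')$. This proves (3).

Let $T'\ge T$. On $\{T\le t\le2T'\}$ we have $\eta_{T'}=\eta$, so $|\omega_{T'}-\eta_{T'}|_{\eta_{T'}}\le Ct^{-1-a}$ by \eqref{eq:eta}. On $\{t\ge2T'\}$ we have $\omega_{T'}-\eta_{T'}=\omega_0$ and $\pm\omega_0\le C\Theta\le CT^{1-a}\eta_{T'}$. Thus
\[
(1-CT^{1-a})\,\eta_{T'}\le\omega_{T'}\le(1+CT^{1-a})\,\eta_{T'}\quad\text{on }\{t\ge T\}.
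\]
Taking $T'=T$ shows that $\omega_T$ is K\"ahler. Finally, $\eta_T\le\eta_{T'}$ on $\{t\ge T\}$, and $\omega_T=\omega_{T'}$ elsewhere. This proves (2).
\end{proof}

\subsection{Integration by parts}
The next lemma is a standard consequence of parabolicity. Integrals are taken with respect to $\omega^n$.

\begin{lemma}\label{lem:parabolic}
Let $Z\subset\bX$ be a closed analytic subset of codimension at least $2$, possibly empty. Let $f$ be a bounded smooth real function on $X\setminus Z$, with $\Delta f=p+g$, where $p\ge0$ and $g\in L^1$. Then $p\in L^1$ and $\int(p+g)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model} and \eqref{eq:G}, $\nu\wedge\omega^{n-1}\le Ct\,dV$ near $D$. So the cut-off function $\chi(\log t/\log T)$ has Dirichlet energy $O(1/\log T)$. In a compact set, the $\delta$-neighborhood of $Z$ has volume $O(\delta^4)$, so cutting off there costs energy $O(\delta^2)$. We obtain compactly supported Lipschitz functions $\rho_j:X\setminus Z\to[0,1]$ with $\rho_j\to1$ pointwise and $\|\partial\rho_j\|_{L^2}\to0$.

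Integrating $\rho_j^2\Delta e^f$ by parts gives
\[
\int\rho_j^2e^f\big(p+g+|\partial f|^2\big)\le\frac12\int\rho_j^2e^f|\partial f|^2+2\int e^f|\partial\rho_j|^2 .
\]
By Fatou's lemma, $p$ and $|\partial f|^2$ are integrable. Then $|\int\rho_j\Delta f|\le\|\partial\rho_j\|_{L^2}\|\partial f\|_{L^2}\to0$.
\end{proof}

\section{Hermitian holomorphic bundles}\label{sec:bundles}

\subsection{Local formulas and estimates}
Let $K$ and $H=Kh$ be metrics on a holomorphic bundle over a K\"ahler manifold. Suppose that $\det h=1$ and that $H$ is PHYM. The identity $F_H=F_K+\pp(h^{-1}\partial_Kh)$ and the Cauchy-Schwarz inequality give (see \cite[Lemma 3.1]{S})
\begin{equation}\label{eq:trh}
\Delta\tr h=|h^{-1/2}\partial_Kh|^2+\tr(h\Lambda\beta_K),\qquad \Delta\log\tr h\ge-|\Lambda\beta_K| .
\end{equation}

\begin{theorem}[{Bando-Siu \cite[Proposition 1]{BS}; see also the appendix of \cite{JW}}]\label{thm:BS}
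Fix a K\"ahler form and a smooth bundle metric $K$ on a ball. A family of PHYM metrics $Ke^s$, with $\tr s=0$ and $|s|$ uniformly bounded, is bounded in $C^k$ on compact subsets for every $k$.
\end{theorem}

\subsection{Slope stability}
Let $S\subset\bE$ be a saturated subsheaf of rank $k$. It is reflexive, and it is a subbundle outside an analytic set $Z$ of codimension at least $2$. For a metric $H$, let $\pi_H$ be the orthogonal projection onto $S$, and let $q_H=\ii\tr(\partial_H\pi_H\wedge\pp\pi_H)\ge0$. The Gauss-Codazzi equation reads
\begin{equation}\label{eq:GC}
\theta_H:=\ii\tr F_{H|_S}-\frac kR\ii\tr F_H=\tr(\pi_H\beta_H)-q_H .
\end{equation}
For $m\in\mathbb R$ put
\[
\delta_m(S)=\mu_{[\omega_0]}(S)-\mu_{[\omega_0]}(\bE)+m\big(\mu_{c_1(D)}(S)-\mu_{c_1(D)}(\bE)\big).
\]
If $K$ is smooth on $\bX$, the Chern-Weil formula \cite[Chapter V, \S8]{K} and Proposition \ref{prop:trunc}(1) give
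\begin{equation}\label{eq:CW}
\int_{\bX\setminus Z}\theta_K\wedge\Omega_T=2\pi k\,\delta_{m_T}(S)\qquad(T<\infty).
\end{equation}
The next lemma is a variant of an observation in \cite[Section 6.4]{Z}. In it, $S$ ranges over saturated subsheaves with $0<\rank S<R$.

\begin{lemma}\label{lem:stab}
If $\bE$ is $(c_1(D),[\omega_0])$-stable, there is $m_*$ such that $\delta_m(S)<0$ for all $S$ and all $m\ge m_*$. Otherwise some $S$ has $\delta_{m_T}(S)\ge0$ for all large $T$.
\end{lemma}

\begin{proof}
Fix one large $T$. By \eqref{eq:GC} and \eqref{eq:CW}, $\delta_{m_T}(S)\le C$ for all $S$. Suppose that $\bE$ is stable for the pair. If $\mu_{c_1(D)}(S)=\mu_{c_1(D)}(\bE)$, then $\delta_m(S)<0$ for every $m$. If not, then $\mu_{c_1(D)}(S)\le\mu_{c_1(D)}(\bE)-R^{-2}$ by integrality. So $\delta_m(S)\le C-(m-m_T)R^{-2}$ for $m\ge m_T$, and this is negative for large $m$.

A reflexive subsheaf that violates stability for the pair has $\delta_m\ge0$ for all large $m$. Saturating it does not decrease its slope with respect to any K\"ahler class.
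\end{proof}

We call a smooth $(n-1,n-1)$-form $\Omega$ on $\bX$ \emph{balanced} if it is closed and strictly positive. Such a form is the $(n-1)$-st power of a positive $(1,1)$-form, which is then a Gauduchon metric. We say that $\bE$ is \emph{$\Omega$-stable} if it is slope stable for the degree $c_1(\det S)\cdot[\Omega]$.

\begin{theorem}[Donaldson, Uhlenbeck-Yau, Li-Yau \cite{D85,UY,LY}; see also \cite{LT}]\label{thm:LY}
If $\Omega$ is balanced and $\bE$ is $\Omega$-stable, then $\bE$ has a smooth metric $H$ with $\beta_H\wedge\Omega=0$.
\end{theorem}

By a conformal change, $\det H$ can be prescribed.

\subsection{The Donaldson functional}
Fix a smooth metric $K$ on $\bE$. Let $\mathcal H$ be the contractible space of smooth metrics on $\bE$ with the same determinant as $K$. For $H=Ke^s\in\mathcal H$, put $u_H=\log\tr e^s$. Since $\tr s=0$,
\begin{equation}\label{eq:us}
|s|\le Cu_H .
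\end{equation}
From now on $\|\cdot\|_1$ denotes the $L^1$-norm for a fixed smooth metric on $\bX$.

We recall the construction of \cite{D85,D87,S}, to make clear that it needs only a closed real $(n-1,n-1)$-form $\Omega$. Consider a family $H(x,y)$ in $\mathcal H$, and put $\xi=H^{-1}\frac{dH}{dx}$ and $\xi'=H^{-1}\frac{dH}{dy}$. We have $\frac{d}{dx}F_H=\pp\partial_H\xi$, and similarly for $y$. Also $\frac{d\xi}{dy}-\frac{d\xi'}{dx}=[\xi,\xi']$ and $(\pp\partial_H+\partial_H\pp)\xi=[F_H,\xi]$. These identities give
\[
\frac d{dy}\tr(\xi F_H)-\frac d{dx}\tr(\xi'F_H)=\pp\tr(\xi\,\partial_H\xi')+\partial\tr(\xi'\,\pp\xi).
\]
So the $1$-form $\dot H\mapsto\int\tr(H^{-1}\dot H\,\beta_H)\wedge\Omega$ on $\mathcal H$ is closed. Let $M_\Omega$ be its primitive with $M_\Omega(K)=0$. It is linear in $\Omega$.

Let $K'\in\mathcal H$ and $H_x=K'e^{xs}$. Since $\partial_{H_x}s=e^{-xs}(\partial_{K'}s)e^{xs}$, integration by parts gives
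\[
\frac{d^2}{dx^2}M_\Omega(H_x)=\int\ii\tr\big(e^{-xs}(\partial_{K'}s)e^{xs}\wedge\pp s\big)\wedge\Omega .
\]
Taylor's formula then yields
\begin{equation}\label{eq:M}
M_\Omega(K'e^s)=M_\Omega(K')+\int\big(\tr(s\beta_{K'})+Q\big)\wedge\Omega .
\end{equation}
Here, in a unitary basis in which $s$ is diagonal with entries $\lambda_j$,
\[
Q=\sum_{j,k}\Psi(\lambda_k-\lambda_j)\,\ii(\partial_{K'}s)_{jk}\wedge\overline{(\partial_{K'}s)_{jk}},\qquad
\Psi(y)=\frac{e^y-y-1}{y^2}\ge\frac c{1+|y|}.
\]
In particular $Q$ is a nonnegative $(1,1)$-form that does not depend on $\Omega$.

\begin{lemma}\label{lem:coercive}
Let $\Omega$ be balanced and let $\bE$ be $\Omega$-stable. Then a metric $K'\in\mathcal H$ with $\beta_{K'}\wedge\Omega=0$ minimizes $M_\Omega$. Moreover, there are $c_\Omega,C_\Omega>0$ such that
\[
M_\Omega(H)\ge c_\Omega\|u_H\|_1-C_\Omega\qquad\text{for all }H\in\mathcal H .
\]
\end{lemma}

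\begin{proof}
Such a $K'$ exists by Theorem \ref{thm:LY}. In this proof constants may depend on $\Omega$ and $K'$. Write $H=K'e^s$, and let $\nabla$ be the Chern connection of $K'$. As $s$ is self-adjoint, $|\nabla s|^2=2|\partial_{K'}s|^2$. By \eqref{eq:M} and the Cauchy-Schwarz inequality,
\[
M_\Omega(H)-M_\Omega(K')\ge c\int\frac{|\nabla s|^2}{1+|s|}\ge c\,\frac{\|\nabla s\|_1^2}{1+\|s\|_1}.
\]
So $K'$ is a minimizer. The eigenbundles of a nonzero parallel trace-free self-adjoint endomorphism would split $\bE$, so no such endomorphism exists. The compactness of $W^{1,1}\subset L^1$ therefore gives $\|s\|_1\le C\|\nabla s\|_1$. Hence $M_\Omega(H)\ge c\|s\|_1-C$. Finally $u_H\le|s|+C$, because $H\le e^{|s|}K'\le Ce^{|s|}K$.
\end{proof}

\section{The initial metric and a barrier}\label{sec:initial}

From now on $\bE|_D$ is $c_1(N_D)$-polystable. By the Donaldson-Uhlenbeck-Yau theorem it has a metric whose curvature satisfies $\ii F\wedge\omega_D^{n-2}=b\,\omega_D^{n-1}\id$ for a constant $b$. We take $K$ to be a smooth extension of this metric to $\bE$, and write $\beta=\beta_K$.

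\begin{proof}[Proof of Lemma \ref{lem:H0}]
As in \cite{Z}, take $H_0=e^{bt}K$. The form $\alpha=\ii F_{H_0}=\ii F_K-b\,\Theta\id$ is smooth on $\bX$, so $|\alpha|_\eta$ is bounded near $D$. By \eqref{eq:vanish}, $\alpha\wedge\Theta^{n-2}=O(e^{-t/2})$. Since $\nu\wedge\nu=0$, the form $\eta^{n-1}$ is divisible by $\Theta^{n-2}$, and so $\Lambda_\eta\alpha$ decays exponentially in $t$. Lemma \ref{lem:model} now gives $|\Lambda_\omega\alpha|=O(r^{-N_0})$.
\end{proof}

Below, $|\beta\wedge\Omega_T|$ is the nonnegative top-degree form obtained by taking the $K$-norm of the endomorphism part.

\begin{lemma}\label{lem:barrier}
There is $t_0$ such that, for $t_0\le T\le\infty$, we have on $\{t\ge t_0\}\subset X$
\[
|\beta\wedge\Omega_T|\le Ct^{-2}dV\qquad\text{and}\qquad|\beta\wedge\Omega_T|<dd^c(t^{-1})\wedge\Omega_T .
\]
\end{lemma}

\begin{proof}
We have
\[
\eta_T^{n-1}=(G_T')^{n-2}\,\Theta^{n-2}\wedge\big(G_T'\Theta+(n-1)G_T''\nu\big).
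\]
By \eqref{eq:vanish}, $\beta\wedge\Theta^{n-2}=O(e^{-t/2})$. So Proposition \ref{prop:trunc}(3) and \eqref{eq:G} give
\[
|\beta\wedge\Omega_T|\le Ct^{-3}(G_T')^{n-2}dV\le Ct^{-2}dV .
\]
Next, $dd^c(t^{-1})=2t^{-3}\nu-t^{-2}\Theta$, and therefore
\[
dd^c(t^{-1})\wedge\eta_T^{n-1}=t^{-3}(G_T')^{n-2}\big(2G_T'-(n-1)tG_T''\big)dV-t^{-2}(G_T')^{n-1}\Theta^n .
\]
Using \eqref{eq:G}, Proposition \ref{prop:trunc}(3) and $\Theta^n=O(e^{-t/2})$, we get
\[
dd^c(t^{-1})\wedge\Omega_T\ge t^{-3}(G_T')^{n-2}(G_T'-C)\,dV .
\]
For $t,T\ge t_0$ we have $G_T'(t)\ge G'(t_0)$, which is as large as we wish when $t_0$ is large.
\end{proof}

In particular, for $t_0\le T\le T'\le\infty$,
\begin{equation}\label{eq:tail}
\int_X|\beta\wedge\Omega_T|\le C,\qquad\int_{\{t\ge T\}}|\beta\wedge\Omega_{T'}|\le\frac CT .
\end{equation}

\begin{lemma}\label{lem:sup}
If $t_0+1\le T<\infty$ and $H\in\mathcal H$ is $\omega_T$-PHYM, then
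\[
\sup_{\bX}u_H\le C(1+\|u_H\|_1).
\]
\end{lemma}

\begin{proof}
The function $u_H+t^{-1}$ extends continuously to $\bX$. By \eqref{eq:trh} and Lemma \ref{lem:barrier}, it is strictly $\omega_T$-subharmonic on $\{t>t_0\}\subset X$, so it has no local maximum there. It has none on $D$ either, because $u_H$ is smooth and $t^{-1}/|w|\to\infty$. Hence $\sup_{\bX}u_H\le1+\sup_{\{t\le t_0\}}u_H$.

On $\{t\le t_0+1\}$ we have $\omega_T=\omega$ and $\Delta u_H\ge-C$. The local mean value inequality \cite[Theorem 9.20]{GT} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\mathcal B$ be the set of smooth metrics on $E$ that are uniformly equivalent to $K$ and have the same determinant as $K$. We first restate the problem in terms of $\mathcal B$.

\begin{lemma}\label{lem:reduce}
Let $H_0$ be as in Theorem \ref{thm:main}. Multiplication by $\phi=(\det H_0/\det K)^{1/R}$ is a bijection from the $\omega$-PHYM metrics in $\mathcal B$ to those in $\mathcal P_{H_0}$.
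\end{lemma}

\begin{proof}
By property (1) of $H_0$, the metric $\phi K$ is uniformly equivalent to $H_0$. So $\phi\mathcal B$ consists of the metrics $H_0e^s$ with $s$ bounded and trace-free. It remains to show that $\pp s\in L^2$ when such a metric is PHYM.

Near $D$ we have $\omega^n\le Ct^{n(a-1)-1}dV\le Ct^{a-1}dV$ and $r^{-N_0}\le Ct^{-4a}$. Hence $\Lambda\beta_{H_0}\in L^1$. Apply Lemma \ref{lem:parabolic} to the first formula in \eqref{eq:trh}, with $H_0$ in place of $K$ and $h=e^s$. It gives $\partial_{H_0}h\in L^2$. As $s$ is bounded and self-adjoint, $\pp s\in L^2$.
\end{proof}

Theorem \ref{thm:main} now follows from the next two propositions.

\begin{proposition}\label{prop:onlyif}
If $\mathcal B$ contains an $\omega$-PHYM metric $H$, then $\bE$ is $(c_1(D),[\omega_0])$-stable.
\end{proposition}

\begin{proof}
Suppose not, and take $S$ from Lemma \ref{lem:stab}. By \eqref{eq:GC} and \eqref{eq:CW}, for all large $T$,
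\[
\int q_K\wedge\Omega_T\le\int\tr(\pi_K\beta)\wedge\Omega_T .
\]
Let $T\to\infty$, using Fatou's lemma on the left and \eqref{eq:tail} on the right. We find that $\Lambda\theta_K$ is integrable on $(X\setminus Z,\omega)$ and that $\int\Lambda\theta_K\ge0$.

The function $f=\log(\det H|_S/\det K|_S)$ is bounded and smooth on $X\setminus Z$. Since $\det H=\det K$, we have $\theta_H=\theta_K-dd^cf$. Since $H$ is PHYM, \eqref{eq:GC} gives $\Lambda\theta_H=-|\pp\pi_H|_H^2$. Thus
\[
\Delta f=|\pp\pi_H|_H^2+\Lambda\theta_K ,
\]
and Lemma \ref{lem:parabolic} forces $\pp\pi_H=0$. The projection $\pi_H$ is bounded with respect to $K$, so it extends holomorphically across $D\cup Z$. The extension is an idempotent whose rank lies strictly between $0$ and $R$. This contradicts the irreducibility of $\bE$.
\end{proof}

\begin{proposition}\label{prop:if}
If $\bE$ is $(c_1(D),[\omega_0])$-stable, then $\mathcal B$ contains exactly one $\omega$-PHYM metric.
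\end{proposition}

\begin{proof}
Choose $T_0\ge t_0+1$ such that $m_{T_0}\ge m_*$ and $\epsilon_T\le\frac14$ for all $T\ge T_0$. For $T_0\le T<\infty$, write $M_T=M_{\Omega_T}$. By Lemma \ref{lem:stab}, $\bE$ is $\Omega_T$-stable. Let $H_T\in\mathcal H$ be an $\omega_T$-PHYM metric given by Theorem \ref{thm:LY}. By Lemma \ref{lem:coercive}, $M_T(H_T)\le M_T(K)=0$.

\smallskip
\noindent\textit{Step 1. A rate of growth independent of $T$.}
By Proposition \ref{prop:trunc}(2), $2\Omega_T-\Omega_{T_0}\ge\frac12\Omega_{T_0}$, so this form is balanced. Its class is
\[
[\omega_0]^{n-1}+(2m_T-m_{T_0})\,c_1(D)^{n-1},
\]
and $2m_T-m_{T_0}\ge m_*$. So $\bE$ is stable for this form too, and $M_{2\Omega_T-\Omega_{T_0}}$ is bounded below by Lemma \ref{lem:coercive}. Apply the same lemma to $\Omega_{T_0}$ and use \eqref{eq:split}. With $c_0=\frac12c_{\Omega_{T_0}}$, we get
\begin{equation}\label{eq:step1}
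M_T(H)\ge c_0\|u_H\|_1-C_T\qquad\text{for all }H\in\mathcal H .
\end{equation}

\noindent\textit{Step 2. Comparison of two truncations.}
Let $T\le T'<\infty$. The form
\[
\Xi=\Omega_{T'}-(1-\epsilon_T)\Omega_T=\epsilon_T\Omega_T+(\Omega_{T'}-\Omega_T)
\]
is closed and nonnegative. Since $\Omega_{T'}=\Omega_T$ on $\{t\le T\}$, \eqref{eq:tail} gives $\int|\beta\wedge\Xi|\le C(\epsilon_T+T^{-1})$. Apply \eqref{eq:M} to $\Xi$ with $K'=K$, and discard the term $Q\wedge\Xi\ge0$. By \eqref{eq:us}, every $H\in\mathcal H$ satisfies
\begin{equation}\label{eq:step2}
M_{T'}(H)-(1-\epsilon_T)M_T(H)=M_\Xi(H)\ge-C(\epsilon_T+T^{-1})\sup u_H .
\end{equation}

\noindent\textit{Step 3. The uniform bound.}
Take $H=H_{T'}$ and $u=u_H$. Then \eqref{eq:step1}, \eqref{eq:step2} and Lemma \ref{lem:sup} give
\[
0\ge M_{T'}(H_{T'})\ge\tfrac34c_0\|u\|_1-C_T-C(\epsilon_T+T^{-1})(1+\|u\|_1).
\]
The constants $c_0$ and $C$ depend on neither $T$ nor $T'$. Fix $T$ so large that $C(\epsilon_T+T^{-1})\le\frac12c_0$. Then $\|u\|_1$ is bounded independently of $T'\ge T$. By Lemma \ref{lem:sup} and \eqref{eq:us}, the metrics $H_{T'}$ are uniformly equivalent to $K$.

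On any compact subset of $X$ we have $\omega_{T'}=\omega$ for large $T'$. So by Theorem \ref{thm:BS}, every sequence $T'\to\infty$ has a subsequence along which $H_{T'}$ converges in $C^\infty_{loc}(X)$. The limit is an $\omega$-PHYM metric in $\mathcal B$.

\smallskip
\noindent\textit{Step 4. Uniqueness.}
We argue as in \cite{M,Z}. Let $H$ and $Hh$ be PHYM metrics in $\mathcal B$. By \eqref{eq:trh}, $\Delta\tr h=|h^{-1/2}\partial_Hh|^2$. Lemma \ref{lem:parabolic} gives $\partial_Hh=0$, and hence $\pp h=0$. Being bounded, $h$ extends to a holomorphic endomorphism of $\bE$, so its eigenvalues are constant. It is diagonalizable over $X$, so its eigenprojections are polynomials in $h$, and they split $\bE$ holomorphically. Thus $h$ is a positive scalar, and $\det h=1$ gives $h=\id$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Convergence of the compact solutions}
By Steps 3 and 4, the whole family $\phi H_T$ converges in $C^\infty_{loc}(X)$ to the metric of Theorem \ref{thm:main}. This is the convergence predicted in \cite[Conjecture 2]{Z}, for our particular approximating forms $\omega_T$. We make no claim about other approximations.

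\subsection{The use of balanced forms}
The form $2\Omega_T-\Omega_{T_0}$ in Step 1 is the only one to which we apply Theorem \ref{thm:LY} that need not be a power of a K\"ahler form. When $n=2$ it is itself K\"ahler, so in that case the K\"ahler version of the compact theorem suffices.

\end{document}
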